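# Rigid HYM Connections on Tautological Bundles over QALE Crepant Resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degeratu and Walpuski constructed infinitesimally rigid Hermitian–Yang–Mills connections on the tautological bundles over crepant resolutions of $\mathbb C^3/G$, assuming that $G$ acts freely away from the origin. We remove this assumption. The result holds for every finite subgroup of $\mathrm{SL}(3,\mathbb C)$ and every generic real stability parameter, and in all dimensions whenever the derived McKay correspondence holds. Rigidity follows from a Liouville theorem for harmonic forms of all degrees, whose growth threshold is optimal.

## 1 Introduction

A finite subgroup $G\subset \mathrm{SL}(n,\mathbb C)$ and a generic stability parameter $\theta$ determine a moduli space $X=M_\theta$ of $G$-constellations and a morphism $\pi\colon X\to\mathbb C^n/G$. For each $\rho\in\operatorname{Irr}(G)$ there is a tautological bundle $\mathcal R_\rho$ on $X$ of rank $\dim\rho$. For $n=2$, Kronheimer and Nakajima [21] showed that these bundles carry infinitesimally rigid instantons. Degeratu and Walpuski [12, Theorem 1.1] proved the analogue for Hermitian–Yang–Mills (HYM) connections when $n=3$, $\theta$ is rational and $G$ acts freely on $\mathbb C^3\setminus\{0\}$.

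The last condition forces $G$ to be cyclic of odd order, so that the $\mathcal R_\rho$ are line bundles. For all other groups the singularities extend to infinity, and the geometry is quasi-asymptotically locally Euclidean (QALE) in the sense of Joyce [17, 18]. That case is left open in [12, Remark 1.2]. So are real parameters [12, Remark 3.7] and dimensions $n\ge4$ [12, Remark 4.4].

We write $\mathcal R=\bigoplus_\rho\mathcal R_\rho\otimes\rho$ and $X(R)=\pi^{-1}(B_R/G)$, where $B_R\subset\mathbb C^n$ is the ball of radius $R$. The QALE condition is recalled in Definition 2.3.

**Theorem 1.1.** *Let $n=3$, let $G$ be any finite subgroup of $\mathrm{SL}(3,\mathbb C)$, and let $\theta\in\Theta_{\mathbb R}$ be generic.*

1. *$X$ is smooth and carries a Ricci-flat QALE Kähler metric $g_{\rm RF}$ in the class of the Kähler quotient metric.*
2. *The bundles $\mathcal R_\rho$ carry QALE Hermitian metrics whose Chern connections are HYM.*
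3. *The induced connection on $\mathcal R$ is infinitesimally rigid. More precisely, if $a\in\Omega^{0,q}(X,\operatorname{End}\mathcal R)$, $0\le q\le n$, satisfies $(\bar\partial\bar\partial^*+\bar\partial^*\bar\partial)a=0$ and*
$$\liminf_{R\to\infty}R^{-2n}\int_{X(R)}|a|^2=0,\tag{1.1}$$
*then $a=0$.*
4. *Condition (1.1) is optimal: there is a non-zero $a\in\Omega^{0,1}(X,\operatorname{End}\mathcal R)$ with $\bar\partial a=\bar\partial^*a=0$ and $\int_{X(R)}|a|^2=O(R^{2n})$.*

Rigidity in the sense of [12] is the case of (3) in which $q=1$ and $|a|\to0$ at infinity. Condition (1.1) also holds if $a\in L^p$ with $2\le p<\infty$, or if $a$ is bounded and decays only as the distance to the singular set grows. By Yamagishi's solution of the Craw–Ishii conjecture [28], the theorem covers every projective crepant resolution of every $\mathbb C^3/G$.

In higher dimension, let $X$ be the component of the moduli space containing the free orbits. Consider the following conditions:

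- **(C)** $\pi\colon X\to\mathbb C^n/G$ is a crepant resolution;
- **(T)** $R^q\pi_*\operatorname{End}\mathcal R=0$ for all $q>0$.

**Theorem 1.2.** *Let $n\ge2$, let $G\subset\mathrm{SL}(n,\mathbb C)$ be finite, and let $\theta\in\Theta_{\mathbb R}$ be generic. If (C) holds, then so do statements (1) and (2) of Theorem 1.1. If (T) holds as well, then so do (3) and (4).*

**Remark 1.3.** Both conditions hold when $X$ is a crepant resolution and the universal family induces the derived McKay equivalence. For example, by [15] and [6, Corollary 1.3], the theorem gives a rigid HYM connection on the Procesi bundle over $\operatorname{Hilb}^m(\mathbb C^2)$. We do not decide whether (C) implies (T), and we do not extend the index computation of [12, Theorem 1.4].

Statement (1) is close to Joyce's theorem that every Kähler class containing a QALE metric contains a Ricci-flat one [17, Theorem 9.3.3]; see also Conlon, Degeratu and Rochon [9]. We start instead from the quotient metric, which we do not need to be QALE. The asymptotics of related quotient metrics were studied by Sardo Infirri [25], Carron [7], and Dimakis and Rochon [13]. For (2) we use the exhaustion method of Bando [3] and Ni and Ren [23].

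The main point is (3). The proof in [12] compactifies $X$ and uses that harmonic forms decay like $r^{-5}$ at an isolated end. Fredholm and $L^2$ theories for the QALE setting are developed in [11, 20], but we use neither these nor a compactification. Instead, (T) lets us move $\bar\partial$-closed forms from $X$ to $\mathbb C^n$ by a Čech argument at unit scale. The div–curl principle of Murat and Tartar [22] then shows that the averages of $|a|^2$ are almost monotone. This kind of large-scale argument goes back to Avellaneda and Lin [2].

Section 2 describes the local product structure of $X$, and Section 3 shows that the quotient metrics respect it. Section 4 constructs the Ricci-flat and HYM metrics, and Section 5 proves that they are QALE. Rigidity is proved in Section 6.

## 2 Moduli spaces of $G$-constellations

Put $V=\mathbb C^n$. We may assume that $1\ne G\subset\mathrm{SU}(n)$. A *$G$-constellation* is a $G$-equivariant $\mathbb C[V]$-module isomorphic to $\mathbb C[G]$ as a representation. Its module structure is a tuple $B=(B_1,\dots,B_n)$ of commuting endomorphisms.

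The space $\Theta_{\mathbb R}$ consists of the additive maps $\theta\colon\operatorname{Rep}(G)\to\mathbb R$ with $\theta(\mathbb C[G])=0$. Such a map is *generic* if it vanishes on no non-zero proper subrepresentation of $\mathbb C[G]$. A constellation is *$\theta$-stable* if $\theta$ is positive on its non-zero proper equivariant submodules.

Stability depends on finitely many signs. A generic real $\theta$ therefore has the same stable constellations as all nearby rational parameters, and these have a fine moduli space [10, 19]. Let $X$ be the closure in it of the locus of free orbits, with its reduced structure. The support map $\pi$ is projective and birational. We normalise the tautological bundle by $\mathcal R^G=\mathcal O_X$.

**Theorem 2.1** (Bridgeland, King and Reid [6]; Craw and Ishii [10, Theorem 2.5 and Lemma 5.4]). *If $n=3$ and $\theta$ is generic, then $X$ is the whole moduli space, and (C) and (T) hold.*

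See also [12, Proposition 5.7]. Thus Theorem 1.1 is a special case of Theorem 1.2. We assume (C) from now on; (T) is needed only in Section 6.

For $\gamma\in G$ put $d_\gamma(z)=|\gamma z-z|$ and $\nu_\gamma=\operatorname{codim}_{\mathbb C}V^\gamma$. Then $\nu_\gamma\ge2$ for $\gamma\ne1$. For an isotropy group $H\subset G$ of a point of $V$, put
$$w=\min_{\gamma\ne1}d_\gamma,\qquad d_H=\min_{\gamma\notin H}d_\gamma,\qquad v_H=\sum_{\gamma\notin H}(1+d_\gamma)^{2-2\nu_\gamma},$$
with $\min\emptyset=\infty$. Functions on $V/G$ are regarded as functions on $X$, and we write $U(z,r)=\pi^{-1}\big(G\cdot B(z,r)/G\big)$.

Over $V^\circ=\{w>0\}$ the map $\pi$ identifies an open set $X^\circ\subset X$ with $V^\circ/G$. There $X$ has a flat metric $g_0$, with Kähler form $\omega_0=i\partial\bar\partial|z|^2$, and $\mathcal R$ has a flat metric $h_0$. Forms on $X^\circ$ with values in $\operatorname{End}\mathcal R$ are equivariant matrix-valued forms on $V^\circ$. By (C), $dz_1\wedge\dots\wedge dz_n$ extends to a nowhere vanishing holomorphic form $\Omega$ on $X$.

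Let $\zeta=\sum_\gamma c(\gamma)\gamma$ be the central element of $\mathbb C[G]$ with $\operatorname{tr}_S\zeta=\theta(S)$ for all representations $S$. Put $\zeta_H=\sum_{\gamma\in H}c(\gamma)\gamma$. It corresponds to the parameter
$$\theta_H(S)=\theta(\operatorname{Ind}_H^GS)/[G:H],$$
which is generic for $H$. Let $X_H$, $\mathcal R_H$, $\Omega_H$ and $w_H$ be the objects attached to $H\subset\mathrm{SU}(V)$ and $\theta_H$.

The components of $B$ along $V^H$ are endomorphisms of a stable $H$-constellation, hence scalars. So $X_H=Y_H\times V^H$, where $Y_H$ is the moduli space for $H$ acting on $(V^H)^\perp$.

**Proposition 2.2.** *Induction of constellations defines a local biholomorphism $\iota_H\colon X_H\supset\{d_H>0\}\to X$ covering $V/H\to V/G$, with $\iota_H^*\mathcal R=\operatorname{Ind}\mathcal R_H$ and $\iota_H^*\Omega=\Omega_H$. If $t\in V^H$ and $d_H(t)>2m$, then $\iota_{H,t}(y):=\iota_H(y+t)$ maps $X_H(m)$ biholomorphically onto $U(t,m)$. The space $X_H$ inherits (C) and (T) from $X$.*

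*Proof.* Let $F\in X_H$ be supported where $d_H>0$. The summands $\gamma F$ of $\operatorname{Ind}F$ have disjoint supports, so the equivariant submodules of $\operatorname{Ind}F$ are exactly those induced from $F$. Hence $\operatorname{Ind}F$ is stable. Induction is holomorphic in families and preserves free orbits, so it maps to $X$.

If $d_H(t)>2m$, the balls $\gamma B(t,m)$, $\gamma\in G/H$, are disjoint. The inverse of induction takes the summand supported in $B(t,m)$, which depends holomorphically on the constellation. This summand is stable and is a limit of free $H$-orbits, so it lies in $X_H$. The same construction gives a local inverse near any point of $\{d_H>0\}$.

Finally, (C) and (T) are local over $V/H$, and $d_H(t)$ can be made arbitrarily large. ∎

As a bundle, $\operatorname{Ind}\mathcal R_H$ is the sum of $[G:H]$ copies of $\mathcal R_H$. For a metric $h_H$ on $\mathcal R_H$, let $\operatorname{Ind}h_H$ be the orthogonal sum divided by $[G:H]$.

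**Definition 2.3.** A Kähler metric $g$ on $X$ and a $G$-invariant metric $h$ on $\mathcal R$ are *QALE* if the following holds for every isotropy group $H$. There are a metric $g_H$ on $X_H$, the product of a Kähler metric on $Y_H$ with the Euclidean metric on $V^H$, and a metric $h_H$ on $\mathcal R_H$ pulled back from $Y_H$. There is also a constant $W$ such that on $\{d_H>W\}$, for all $k\ge0$,
$$|\nabla^k(\iota_H^*g-g_H)|\le C_k(1+w)^{-2-k}v_H,\qquad |\nabla^k(\iota_H^*h-\operatorname{Ind}h_H)|\le C_k(1+w)^{-k}v_H.\tag{2.1}$$
For $H=1$ the models are $g_0$ and $h_0$.

The first estimate gives Joyce's QALE condition [18, Section 2], and the second is its analogue for bundles. If $G$ acts freely on $V\setminus\{0\}$, they say that $g$ is ALE of order $2n$ and that the Chern connection is asymptotically flat of order $2n-1$.

## 3 $M_\theta$ via Kähler reduction

Let $\tau=|G|^{-1}\operatorname{tr}$. For a constellation $B$ with a $G$-invariant metric $h$, put $\langle B,B'\rangle=\sum_\alpha\tau(B_\alpha^*B'_\alpha)$. In an equivariant frame define the Kempf–Ness function
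$$\Psi(B,h)=\langle B,B\rangle-\tau(\zeta\log h).$$
If $s$ is equivariant and self-adjoint, replacing $h$ by $he^s$ replaces $\langle B,B\rangle$ by $\langle B,e^{\operatorname{ad}s}B\rangle$. With $Q(x)=(e^x-1-x)/x^2$ this gives
$$\Psi(B,he^s)-\Psi(B,h)=\tau\Big(s\Big(\sum_\alpha[B_\alpha,B_\alpha^*]-\zeta\Big)\Big)+\big\langle[s,B],Q(\operatorname{ad}s)[s,B]\big\rangle.\tag{3.1}$$

For stable $B$ the function $\Psi$ is geodesically convex, with non-degenerate Hessian modulo scalars. For rational $\theta$ it has a critical point [19, Section 6], so it is proper modulo scalars and bounded below. A generic real $\theta$ is a convex combination of rational parameters with the same stable objects, and $\Psi$ is affine in $\theta$. Hence $\Psi$ has a minimum for real $\theta$ too, as is known for quivers in general [1].

The minimisers form a smooth metric $h_\theta$ on $\mathcal R$, normalised on $\mathcal R^G=\mathcal O_X$. They solve the moment map equation $\sum[B_\alpha,B^*_\alpha]=\zeta$. Thus $X$ is the Kähler quotient also for real $\theta$.

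The minimum value $\Psi_\theta$, computed in a local holomorphic frame, is a potential for the quotient metric $g_\theta$; that is, $\omega_\theta=i\partial\bar\partial\Psi_\theta$. Using induced frames, $\psi_H=\iota_H^*\Psi_\theta-\Psi_{\theta_H}$ is a well-defined function on $\{d_H>0\}$. The metrics $g_{\theta_H}$ and $h_{\theta_H}$ are of the product form required in Definition 2.3.

**Lemma 3.1.**

1. *Let $t\in V^H$ and $d_H(t)\to\infty$. Then $\psi_H(\cdot+t)\to0$ and $\iota_{H,t}^*h_\theta\to\operatorname{Ind}h_{\theta_H}$ in $C^\infty_{\rm loc}(X_H)$. In particular $\iota^*_{H,t}g_\theta\to g_{\theta_H}$.*
2. *For large $w$ we have $|\nabla^k\psi_1|+|\nabla^k(h_\theta-h_0)|\le C_kw^{-2-k}$. In particular $|g_\theta-g_0|+|F_{h_\theta}|\le Cw^{-4}$.*

*Proof.* Let $y$ range over a small compact set in $X_H$, and use a smooth unitary equivariant frame of $\mathcal R_H$. The constellation $\iota_{H,t}(y)$ is $B=T+B'(y)$. Here $B'(y)$ is block diagonal with respect to $G/H$, and $T$ is the scalar tuple $\gamma t$ on the block $\gamma H$. For the metric $\operatorname{Ind}h_{\theta_H}$, the sum $\sum[B_\alpha,B^*_\alpha]$ is the block diagonal part of $\zeta$.

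Write a traceless $s$ as $s_0+s_1$, with $s_0$ block diagonal and $s_1$ off-diagonal. Put
$$\|s\|_T^2=\|s_0\|^2+\|[s_1,T]\|^2,$$
and note that $\|[s_1,T]\|\ge d_H(t)\|s_1\|$. The right-hand side of (3.1) becomes
$$-\tau(\zeta s_1)+\big\langle[s,B],Q(\operatorname{ad}s)[s,B]\big\rangle,\qquad [s,B]=[s,B'(y)]+[s_1,T].$$
On the ball $\|s\|_T\le1$, all derivatives of the second term in $(y,s)$ are bounded independently of $t$. Its Hessian at $s=0$ is
$$\|[s_0,B']\|^2+\|[s_1,B']+[s_1,T]\|^2.$$
This is at least $c\|s\|_T^2$ for large $d_H(t)$, because $y$ is stable.

The first term is a linear form independent of $y$, of norm at most $C|\zeta|/d_H(t)$. Apply the implicit function theorem with this form as a parameter. It gives a critical point of size $O(|\zeta|/d_H(t))$ and a critical value of size $O(|\zeta|^2/d_H(t)^2)$, both with all derivatives in $y$. By convexity this is the minimum. Restoring the normalisation on $\mathcal R^G$ does not affect the estimates. This proves (1).

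For (2), take $H=1$ and $\lambda=w(t)$. Replacing $(B,\zeta)$ by $(\lambda^{-1}B,\lambda^{-2}\zeta)$ preserves the minimiser and divides $\Psi$ by $\lambda^2$. So we may assume that $w(t)=1$, $|y|\le1/4$ and $\zeta$ is of size $\lambda^{-2}$. Now $s_0=0$ and $\|[s_1,B']\|\le\frac12\|[s_1,T]\|$, so the Hessian bound persists. The critical point is $O(\lambda^{-2})$ and the critical value is $O(\lambda^{-4})$. Scaling back proves (2). ∎

The following observation will be used twice.

**(∗)** *Every sequence $z_j\in V$ has a subsequence for which there are an isotropy group $H$ and points $t_j\in V^H$ with $|z_j-t_j|$ bounded and $d_H(t_j)\to\infty$.*

Indeed, arrange that each $d_\gamma(z_j)$ is bounded or tends to infinity. The elements of the first kind form a subgroup $H$. Take for $t_j$ the average of the orbit $Hz_j$.

**Corollary 3.2.** *For every $r\ge1$ there is $r'$ with the following property. For every $z\in V$ there are $H$, $t\in V^H$ and an integer $m\le r'$ such that*
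$$B(z,r)\subset B(t,m),\qquad B(t,m+2)\subset B(z,r'),\qquad d_H(t)>2m+4.$$
*Moreover, on $X_H(m+2)$ the metrics $\iota^*_{H,t}g_\theta$ and $\iota_{H,t}^*h_\theta$ are within a factor $2$ of $g_{\theta_H}$ and $\operatorname{Ind}h_{\theta_H}$, with uniform bounds on all derivatives.*

*Proof.* If $r'=j$ fails at $z_j$ for each $j$, then (∗) and Lemma 3.1 give a contradiction. ∎

We call $\iota_{H,t}$ an *$r$-chart at $z$*. For fixed $r$ only finitely many models $X_H(m+2)$ occur. This has three consequences.

- The metric $g_\theta$ is complete, and $(g_\theta,h_\theta)$ has bounded geometry in holomorphic charts and frames of uniform size.
- On $\{w\ge1\}$ these metrics are uniformly equivalent to $(g_0,h_0)$.
- The function $f$ defined by $\omega_0^n=e^f\omega_\theta^n$ is smooth on $X$ and bounded with all derivatives.

Together with Lemma 3.1 we obtain
$$|f|+|F_{h_\theta}|\le C(1+w)^{-4}.\tag{3.2}$$

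The map $\pi$ is not Lipschitz, so cut-off functions require some care.

**Lemma 3.3.** *Let $\{z_i\}$ be a maximal $1$-separated subset of $V/G$. There are $r_*\ge1$ and a partition of unity $\{\eta_i\}$ on $V/G$ such that $\eta_i$ is supported within distance less than $r_*$ of $z_i$. The pull-backs of the $\eta_i$ to both $V$ and $X$ are smooth, with uniformly bounded derivatives.*

*Proof.* Embed $V/H$ in an affine space by invariant polynomials. Choose a smooth function on that space whose restriction is non-negative, equals $1$ on $B_m/H$, and is supported in $B_{m+1}/H$. Its pull-backs to $V$ and $X_H$ are smooth. Transfer it by a $1$-chart at $z_i$, and divide by the sum over $i$. The supports have bounded overlap, and the sum is at least $1$. ∎

For a $\lambda$-Lipschitz function $\phi$ on $V/G$ put $\tilde\phi=\sum\phi(z_i)\eta_i$. Since $\sum d\eta_i=0$, on $X$ we have
$$|\tilde\phi-\phi|\le C\lambda,\qquad|\nabla^k\tilde\phi|\le C_k\lambda\quad(k\ge1).\tag{3.3}$$
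Taking $\phi=|z|$ gives a proper function $\varrho\ge0$ on $X$ with bounded derivatives. The sets $U(z,1)$ have uniformly bounded diameter. Applying (3.3) to distance functions therefore shows that the distances of $X$ and $V/G$ agree up to multiplicative and additive constants.

## 4 Ricci-flat metrics on $M_\theta$ and HYM connections on $\mathcal R_\rho$

The errors in (3.2) do not decay along the singular strata. We control them with one barrier. For small $\delta>0$ put
$$\beta=-\frac1\delta\sum_{\gamma\ne1}(1+d_\gamma^2)^{-\delta},\qquad p=(1+w^2)^{-1-\delta}.$$
The function $\beta$ is negative and continuous on $X$, smooth on $X^\circ$, and $O((1+w)^{-2\delta})$.

**Lemma 4.1.** *There are $c_0,C_0>0$, independent of small $\delta$, with the following property. If $u$ is $C^2$ near $x\in X$ and $u-\beta$ has a local minimum at $x$, then $\alpha=i\partial\bar\partial u(x)$ satisfies*
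$$\alpha+C_0\delta p\,\omega_\theta\ge0,\qquad\operatorname{tr}_{\omega_\theta}(\alpha+C_0\delta p\,\omega_\theta)\ge c_0p.\tag{4.1}$$

*Proof.* We first prove (4.1) for $\alpha=i\partial\bar\partial\beta$ on $X^\circ$. Put
$$\alpha_\gamma=i\partial\bar\partial d_\gamma^2,\qquad L_\gamma=\log(1+d_\gamma^2),\qquad P_\gamma=e^{-\delta L_\gamma}i\partial\bar\partial L_\gamma.$$
Since $i\partial L_\gamma\wedge\bar\partial L_\gamma\le(1+d_\gamma^2)^{-1}\alpha_\gamma$, we have
$$i\partial\bar\partial\beta\ge\sum_{\gamma\neq1} P_\gamma-C\delta p\,\omega_0.$$
Moreover $P_\gamma\ge(1+d_\gamma^2)^{-2-\delta}\alpha_\gamma$, and $P_\gamma=(1+d_\gamma^2)^{-1-\delta}\alpha_\gamma$ on the kernel of $\partial d_\gamma^2$. As $\alpha_\gamma$ has rank at least $2$, it follows that $\operatorname{tr}_{\omega_0}\sum P_\gamma\ge cp$. This proves the claim on $\{w\ge1\}$.

At a point $z$ with $w\le1$ use a $1$-chart. Then $H\ne1$, and $d_\gamma(z)\le2m$ for $\gamma\in H$. Split $\omega_0=\omega^\perp+\omega^\parallel$ according to $V=(V^H)^\perp\oplus V^H$. The common kernel of the $\alpha_\gamma$, $\gamma\in H$, is $V^H$, so $\sum P_\gamma\ge c\,\omega^\perp$. The form $\omega^\parallel$ is smooth on $X_H$, so $\omega^\parallel\le C\omega_\theta$. For small $\delta$ we conclude that
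$$i\partial\bar\partial\beta\ge\tfrac c2\,\omega^\perp-C\delta\,\omega_\theta.$$
With $k=\operatorname{codim}V^H\ge1$ we also have
$$e^f\omega_\theta^n=\tbinom nk(\omega^\perp)^k\wedge(\omega^\parallel)^{n-k}\le C(\operatorname{tr}_{\omega_\theta}\omega^\perp)^k\,\omega_\theta^n.$$
Hence $\operatorname{tr}_{\omega_\theta}\omega^\perp\ge c$, which proves the claim.

Condition (4.1) is closed, and is preserved when $\alpha$ increases. So the lemma holds for $x\in X^\circ$. For other $x$, make the minimum strict by adding a quartic term to $u$. Choose a local holomorphic function $\sigma\not\equiv0$ vanishing on $X\setminus X^\circ$. As $\kappa\downarrow0$, the functions $u-\beta-\kappa\log|\sigma|^2$ have local minima at points $x_\kappa\to x$ with $\sigma(x_\kappa)\neq0$. There $i\partial\bar\partial u\ge i\partial\bar\partial\beta$, and we pass to the limit. ∎

Write $\Delta_g=\operatorname{tr}_gi\partial\bar\partial$. If $g$ is a Hermitian metric uniformly equivalent to $g_\theta$, and $\delta$ is small depending on $g$, then (4.1) implies
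$$\Delta_gu(x)\ge cp(x).\tag{4.2}$$

**Lemma 4.2.** *Let $g$ be as above. If $u\in C^2(X)$ is bounded, $\Delta_gu\ge0$ and $\limsup_{w\to\infty}u\le0$, then $u\le0$.*

*Proof.* Suppose that $u(x_0)=2b>0$. Fix a small $\epsilon>0$. For all small $\kappa>0$, the function $u+\epsilon\beta-\kappa\varrho$ attains a maximum of at least $b$ at some point $x$. Then $u(x)\ge b$, so $w(x)$ is bounded independently of $\kappa$. By (4.2), $C\kappa\ge\Delta_g(\kappa\varrho-u)(x)\ge\epsilon cp(x)$. This fails as $\kappa\to0$. ∎

**Proposition 4.3.** *There is a function $\varphi$, bounded with all derivatives and $O((1+w)^{-2\delta})$ for some $\delta>0$, with the following property. The form $\omega_{\rm RF}=\omega_\theta+i\partial\bar\partial\varphi$ is uniformly equivalent to $\omega_\theta$ and satisfies $\omega_{\rm RF}^n=e^f\omega_\theta^n$. The function $\varphi$ is unique, and $g_{\rm RF}$ is Ricci-flat.*

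*Proof.* If $\alpha$ satisfies (4.1), $A>0$ and $AC_0\delta<1$, then $\omega_\theta+A\alpha>0$ and
$$(\omega_\theta+A\alpha)^n\ge(1-AC_0\delta p)^n(1+Ac_0p)\,\omega_\theta^n.$$
By (3.2), $e^{|f|}\le1+Cp$ with $C$ independent of $\delta$. Choose first $A$ large and then $\delta$ small, so that (4.1) implies
$$(\omega_\theta+A\alpha)^n\ge e^{|f|}\omega_\theta^n.\tag{4.3}$$

As in [27] we perturb the equation. The metric $g_\theta$ is complete with bounded geometry, and $f$ is bounded with all derivatives. By Cheng and Yau [8, Theorem 4.4], for each $\epsilon\in(0,1]$ there is a solution of
$$(\omega_\theta+i\partial\bar\partial\varphi_\epsilon)^n=e^{f+\epsilon\varphi_\epsilon}\omega_\theta^n$$
which is bounded with all derivatives and defines a uniformly equivalent metric. We claim that $|\varphi_\epsilon|\le-A\beta$.

Suppose that $\varphi_\epsilon-A\beta\le-2b<0$ somewhere. For small $\kappa$, the function $\varphi_\epsilon+\kappa\varrho-A\beta$ attains its minimum at a point where $\varphi_\epsilon\le-b$. At that point Lemma 4.1 and (4.3) give $e^{|f|}\le e^{f-\epsilon b}+C_\epsilon\kappa$. This fails as $\kappa\to0$.

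Suppose that $\varphi_\epsilon+A\beta\ge2b>0$ somewhere. Then $\kappa\varrho-\varphi_\epsilon-A\beta$ attains its minimum at a point where $\varphi_\epsilon\ge b$. Apply the arithmetic–geometric mean inequality there to (4.3) and to the equation. It gives
$$\Delta_{g_\theta}(\kappa\varrho-\varphi_\epsilon)\ge|f|,\qquad\Delta_{g_\theta}\varphi_\epsilon\ge f+\epsilon b.$$
Hence $C\kappa\ge\epsilon b$, which again fails. This proves the claim.

The Aubin–Yau second-order estimate, applied with the maximum principle at infinity as in [8], depends only on $\sup|\varphi_\epsilon|$ and the bounded geometry data. The metrics are therefore equivalent to $g_\theta$ uniformly in $\epsilon$. The Evans–Krylov and Schauder estimates bound all derivatives, and a subsequence converges to the required $\varphi$ as $\epsilon\to0$.

The volume form of $\omega_{\rm RF}$ is a constant multiple of $\Omega\wedge\bar\Omega$, so $g_{\rm RF}$ is Ricci-flat. The difference of two solutions is annihilated by $\Delta_g$ for some Hermitian metric $g$ uniformly equivalent to $g_\theta$. Lemma 4.2 gives uniqueness. ∎

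A Hermitian metric $h$ on a holomorphic bundle is *HYM* if $\Lambda F_h=0$. We use three standard results over Kähler manifolds.

- On a compact domain with smooth boundary, every boundary metric extends to a HYM metric (Donaldson [14, Theorem 1]).
- A HYM metric which is uniformly equivalent to a fixed metric satisfies interior estimates of all orders (Bando and Siu [4, Proposition 1]; see also [16, Appendix C]).
- If $h_2=h_1e^s$, then, with operator norms on the right (Simpson [26, Lemma 3.1]),
$$\Delta_g\log\operatorname{tr}e^{\pm s}\ge-|\Lambda F_{h_1}|_{h_1}-|\Lambda F_{h_2}|_{h_2}.\tag{4.4}$$

**Proposition 4.4.** *Let $g$ be a Kähler metric uniformly equivalent to $g_\theta$. There is a unique HYM metric $h=h_\theta e^s$ on $\mathcal R$ with $s$ bounded and $s\to0$ as $w\to\infty$. It is $G$-invariant, and $|s|\le C(1+w)^{-\delta}$ for some $\delta>0$.*

*Proof.* Exhaust $X$ by compact smooth domains. On the $j$-th domain let $h_\theta e^{s_j}$ be the HYM metric with boundary value $h_\theta$. By (3.2) and (4.4), the functions $u_\pm=\log\tau(e^{\pm s_j})$ satisfy $\Delta_gu_\pm\ge-Cp$. They vanish on the boundary.

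For a large $A$ independent of $j$, (4.2) shows that $u_\pm+A\beta$ has no interior maximum. Thus $u_\pm\le-A\beta$, and
$$\tau(s_j^2)\le\tau(e^{s_j}+e^{-s_j}-2)\le C|\beta|.$$
By the interior estimates a subsequence converges to the required metric.

If $h$ and $he^s$ are two solutions, then (4.4) and Lemma 4.2 give $\tau(e^{\pm s})\le1$, so $s=0$. Uniqueness implies $G$-invariance. ∎

Being $G$-invariant, $h$ is the sum of HYM metrics on the bundles $\mathcal R_\rho$. The uniqueness argument applies equally to sums of copies of $\mathcal R$.

## 5 Asymptotics of the metrics

In this section $g=g_{\rm RF}$, and $h$ is the corresponding HYM metric. Let $\varphi_H$, $g_H$ and $h_H$ be the objects that Section 4 produces on $X_H$; for $H=1$ they are $0$, $g_0$ and $h_0$. By uniqueness they come from the corresponding objects on $Y_H$, so they have the form required in Definition 2.3. This settles the case $H=G$ of (2.1), and we assume $H\ne G$.

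On $\{d_H>0\}\subset X_H$ put
$$u=\psi_H+\iota_H^*\varphi-\varphi_H,\qquad\iota_H^*h=(\operatorname{Ind}h_H)e^s.$$
If $\omega_H$ denotes the Kähler form of $g_H$, then $\iota_H^*\omega_{\rm RF}=\omega_H+i\partial\bar\partial u$.

**Lemma 5.1.** *The quantities $u$, $|i\partial\bar\partial u|$ and $|s|$ tend to zero uniformly as $d_H\to\infty$.*

*Proof.* Let $K$ be an isotropy group and let $t_j\in V^K$ satisfy $d_K(t_j)\to\infty$. By the uniform estimates of Section 4, every subsequence of $\iota_{K,t_j}^*(\varphi,h)$ has a smoothly convergent subsequence. By Lemma 3.1 the limit solves the Monge–Ampère and HYM equations on $X_K$.

On compact sets, $w\circ\iota_{K,t_j}\to w_K$. So the limit inherits the decay in Propositions 4.3 and 4.4, with $w_K$ in place of $w$. By uniqueness it is $(\varphi_K,\operatorname{Ind}h_K)$.

Now take points of $X_H$ along which $d_H\to\infty$, and apply (∗) to lifts of their images in $V/H$. The resulting group $K$ is contained in $H$. Since $(\theta_H)_K=\theta_K$ and induction is transitive, the charts from $X_K$ to $X$ factor through those from $X_K$ to $X_H$. Apply the preceding convergence and Lemma 3.1 to both $G$ and $H$. The limits agree, which proves the lemma. ∎

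**Lemma 5.2.** *Let $L=\operatorname{div}(\mathcal A\nabla)$ be an operator on $(X_H,g_H)$, with $\mathcal A$ measurable, symmetric and uniformly elliptic. Let $\phi$ be bounded and locally Lipschitz on $\{d_H>W\}$, where $W\ge1$. Suppose that $\limsup_{d_H\to\infty}\phi\le0$ and that, weakly,*
$$L\phi\ge-C(1+w)^{-3}v_H.$$
*Then $\phi\le C'v_H$.*

*Proof.* The metric $g_H$ is Ricci-flat. Its distance agrees with that of $V/H$ up to multiplicative and additive constants, and its volume measure pushes forward to a multiple of Lebesgue measure. So it has Euclidean volume growth. By Saloff-Coste [24], subsolutions of $L$ satisfy Moser's mean value inequality, and the Green function of $-L$ satisfies
$$\mathcal G(x,y)\asymp\operatorname{dist}(x,y)^{2-2n}.$$

The integral of $(1+|z-y|)^{2-2n}$ over a translate of $V^\gamma$ is comparable to $(1+|z^\perp-y^\perp|)^{2-2\nu_\gamma}$. Put $p_0=(1+w)^{-3}$. Since $p_0\le\sum_{\gamma\neq1}(1+d_\gamma)^{-3}$ and $\nu_\gamma\geq2$, it follows that
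$$\mathcal G(\mathbf 1_{\{d_H\le2W\}})\asymp v_H,\qquad\sup\mathcal G(p_0)<\infty.$$
The triangle inequality gives the familiar 3G inequality
$$\mathcal G(x,y)\mathcal G(y,x')\le C\mathcal G(x,x')\big(\mathcal G(x,y)+\mathcal G(y,x')\big).$$
Integrating it against $p_0(y)\mathbf 1_{\{d_H\le2W\}}(x')$ yields $\mathcal G(p_0v_H)\le Cv_H$.

For large $C_1$, the function $\phi-C_1\mathcal G(\mathbf 1_{\{d_H\le2W\}}+p_0v_H)$ is a subsolution on $\{d_H>W\}$ and is negative where $d_H\le W+1$. Its positive part, extended by zero, is a bounded subsolution on $X_H$ which tends to zero as $d_H\to\infty$. Its averages over large balls tend to zero, so it vanishes by the mean value inequality. ∎

**Proposition 5.3.** *The metrics $g$ and $h$ satisfy (2.1).*

*Proof.* Choose $W$ so large that the quantities in Lemma 5.1 are small on $\{d_H>W\}$. The two Kähler forms have the same volume form, so
$$i\partial\bar\partial u\wedge\sum_{k=0}^{n-1}(\iota_H^*\omega_{\rm RF})^k\wedge\omega_H^{n-1-k}=0.\tag{5.1}$$
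The sum is closed and uniformly positive, so (5.1) is a uniformly elliptic equation in divergence form. Extend its operator to $X_H$ by the Laplacian. Lemma 5.2, applied to $\pm u$, gives $|u|\le Cv_H$.

After increasing $W$, every point of $\{d_H>W\}$ is the centre of a ball of radius comparable to $1+w$ on which $\iota_H^*(g,h)$ and $(g_H,h_H)$ satisfy scale-invariant bounds of all orders. For bounded $w$ this follows from Section 4. For large $w$ take the Euclidean ball of radius $w/8$. There all the metrics are uniformly equivalent to the flat ones, and the Kähler potentials differ from $|z|^2$ by bounded functions. So the Evans–Krylov and Bando–Siu estimates apply after rescaling.

On each of these balls $v_H$ varies by a bounded factor. Schauder estimates for (5.1) give $|\nabla^ku|\le C_k(1+w)^{-k}v_H$, which is the first half of (2.1).

The same bounds give $\nabla^kF_{h_H}=O((1+w)^{-2-k})$. As $h_H$ is HYM for $g_H$, we obtain
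$$|\nabla^k\Lambda_{\iota_H^*g}F_{h_H}|\le C_k(1+w)^{-4-k}v_H.\tag{5.2}$$
Apply (4.4) to the $N$-th symmetric powers, divide by $N$, and let $N\to\infty$. This shows that the largest eigenvalues of $\pm s$ satisfy
$$\Delta_{\iota_H^*g}\lambda_{\max}(\pm s)\ge-C(1+w)^{-4}v_H$$
weakly. Lemma 5.2 gives $|s|\le Cv_H$.

Finally, the HYM equation reads
$$\Lambda_{\iota_H^*g}\,\bar\partial(e^{-s}\partial_{h_H}e^s)=-\Lambda_{\iota_H^*g}F_{h_H}.$$
On the rescaled balls this is a linear elliptic system for $e^s-1$ whose coefficients are bounded with all derivatives. Schauder estimates and (5.2) give the second half of (2.1). ∎

This proves statements (1) and (2) of Theorem 1.2.

## 6 Rigidity of the HYM connections

We now assume (T) and put $E=\operatorname{End}\mathcal R$. Call Hermitian metrics $g$ on $X$ and $h$ on $\mathcal R$ *admissible* if they are uniformly equivalent to $g_\theta$ and $h_\theta$ and, for some $\delta\in(0,1]$,
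$$|g-g_0|+|h-h_0|\le Cw^{-\delta}\quad\text{on }\{w\ge1\}.$$
The metrics of Section 5 are admissible. For an $E$-valued form $a$ put $N(R)=R^{-2n}\int_{X(R)}|a|^2$.

**Theorem 6.1.** *Let $(g,h)$ be admissible. There is a constant $C$ such that every $a\in\Omega^{0,q}(X(R),E)$ with $\bar\partial a=\bar\partial^*a=0$ satisfies*
$$N(r)\le C\,N(R)\qquad\text{for all }1\le r\le R.$$

The proof rests on two lemmas. Unlabelled norms are $L^2$-norms.

**Lemma 6.2.** *Given $r\geq1$, let $r'$ be as in Corollary 3.2. There is a constant $C$ such that the following hold for all $z\in V$.*

1. *If $a$ is a $\bar\partial$-closed $E$-valued $L^2$ form of type $(0,q)$ on $U(z,r')$, with $q\ge1$, then $a=\bar\partial u$ on $U(z,r)$ for some $u$ with $\|u\|\le C\|a\|$.*
2. *If $s$ is a holomorphic section of $E$ on $U(z,r')$, then its lift to $V^\circ$ extends holomorphically to $B(z,r')$, and*
$$\sup_{U(z,r)}|s|_h+\sup_{B(z,r)}|s|_{h_0}\le C\|s\|.$$

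*Proof.* It suffices to prove the estimates on the finitely many models $X_H(m)\subset X_H(m+2)$. The space $B_{m+2}/H$ is Stein. By (T), relative GAGA and the Leray spectral sequence, $H^q(X_H(m+2),E)=0$ for $q\geq1$.

Hence $\bar\partial$ maps the Fréchet space $\{u\in L^2_{\rm loc}:\bar\partial u\in L^2_{\rm loc}\}$ onto the space of closed $L^2_{\rm loc}$ forms of type $(0,q)$. The open mapping theorem gives (1).

In (2), the bound for $|s|_h$ is the Cauchy estimate. The extension exists because $V\setminus V^\circ$ has codimension at least $2$. Every point of $\bar B_m$ is the centre of a small complex disc whose boundary avoids the non-free locus. By compactness and the maximum principle, $\sup_{B_m}|s|_{h_0}$ is bounded by the supremum over a fixed compact subset of the free locus in $B_{m+2}$. There $h_0$ and $h$ are comparable. ∎

**Lemma 6.3.** *There are constants $L$ and $C$ with the following property. Every $\bar\partial$-closed $E$-valued $L^2$ form $a$ of type $(0,q)$ on $X(R+L)$ can be written on $X(R)$ as*
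$$a=b+\bar\partial u.$$
*Here $b$ is smooth and $\bar\partial$-closed, its lift extends to a smooth $\bar\partial$-closed form on $B_R\subset V$, and*
$$\|u\|_{X(R)}+\|b\|_{X(R)}+\|b\|_{B_R}\le C\|a\|_{X(R+L)}.$$
*The norm on $B_R$ is the flat one.*

*Proof.* We use the Čech–Dolbeault complex and the collating formula, as in [5, §9]. Consider the tuples $I=(i_0,\dots,i_k)$ for which the supports of the $\eta_{i_j}$ have a common point in $X(R)$. The corresponding points $z_{i_j}$ are within $2r_*$ of each other. Let $\check\delta$ be the Čech differential. In the notation of Corollary 3.2, put
$$r_q=(r_*)',\qquad r_k=(r_{k+1}+2r_*)',\qquad L=r_0+r_*.$$

We construct $\bar\partial$-closed $k$-cocycles $a^k$ of $(0,q-k)$-forms, with $a^k_I$ defined on $U(z_{i_0},r_k)$. Start with $a_i^0=a$. For $k<q$, use Lemma 6.2(1) to solve $\bar\partial u^k_I=a_I^k$ on $U(z_{i_0},r_{k+1}+2r_*)$, and put $a^{k+1}=\check\delta u^k$. This is defined on the required sets, and $\bar\partial a^{k+1}=\check\delta a^k=0$. The $a^q_I$ are holomorphic sections. All these forms are bounded in $L^2$ by a constant times the norm of $a$ on $\bigcup_jU(z_{i_j},r_0)$.

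For a $k$-cochain $c$ put
$$[c]=\sum_I\eta_{i_0}\,\bar\partial\eta_{i_1}\wedge\dots\wedge\bar\partial\eta_{i_k}\wedge c_I.$$
From $\sum\eta_i=1$ we get $\bar\partial[c]=[\check\delta c]+(-1)^k[\bar\partial c]$. In particular
$$\bar\partial[u^k]=[a^{k+1}]+(-1)^k[a^k],\qquad[a^0]=a.$$
So $a=b+\bar\partial u$, where $b=\pm[a^q]$ and $u=\sum_{k<q}\pm[u^k]$.

By Lemmas 3.3 and 6.2(2), $b$ is smooth on both $X(R)$ and $B_R$. It is closed on $X(R)$, hence on $B_R$ by continuity. The estimates follow by summing the local ones, since the sets involved have bounded overlap. ∎

*Proof of Theorem 6.1.* Fix a smooth radial function $\chi\ge0$ with compact support in $B_1$ which is positive on $\bar B_{1/2}$. Put
$$\mu(R)=R^{-2n}\int_X\chi(z/R)|a|^2.$$
Then $\mu(R)\le CN(R)$ and $N(R)\le C\mu(2R)$. We will show that there is $\kappa>0$ such that, whenever $R$ is large and $a$ is defined on $X(4R)$,
$$\mu(R)\le\mu(2R)+CR^{-\kappa}N(4R).\tag{6.1}$$
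Normalise $a$ so that $N(4R)=1$.

**Step 1. Passage to $V$.** Define the $E$-valued $(0,n-q)$-form $\star a$ by
$$\operatorname{tr}(c\wedge\star a)\wedge\Omega=\langle c,a\rangle\,\mathrm{dvol}_g\quad\text{for all }c.$$
The operator $\star$ and its inverse are uniformly bounded, and $\bar\partial^*a=0$ means that $\bar\partial\star a=0$. Lemma 6.3 gives, on $X(3R)$,
$$a=b+\bar\partial u,\qquad\star a=b'+\bar\partial u'.$$

Let $\star_0$ be the flat version of $\star$. Define forms on $B_3$ by rescaling coefficients:
$$\hat b(x)=b(Rx),\qquad\hat b'(x)=(\star_0^{-1}b')(Rx).$$
They are bounded in $L^2(B_3)$ independently of $R$. For the flat metrics they satisfy $\bar\partial\hat b=0$ and $\bar\partial^*\hat b'=0$.

Let $\phi\in C_c^\infty(B_2)$ be a fixed radial function. By (3.3), $\phi(z/R)$ is within $O(R^{-1})$ of a smooth function supported in $X(3R)$ whose gradient is $O(R^{-1})$. Integrate this function against the identity
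$$\operatorname{tr}(a\wedge\star a)-\operatorname{tr}(b\wedge b')=\operatorname{tr}(\bar\partial u\wedge\star a)+\operatorname{tr}(b\wedge\bar\partial u'),$$
wedged with $\Omega$, and apply Stokes' theorem on the right. The integral of $\phi(z/R)\operatorname{tr}(b\wedge b')\wedge\Omega$ can be computed on $V^\circ/G$. We obtain
$$R^{-2n}\int_X\phi(z/R)|a|^2=\frac1{|G|}\int_V\phi\,\langle\hat b,\hat b'\rangle+O(R^{-1}).\tag{6.2}$$

**Step 2. The forms $\hat b$ and $\hat b'$ are weakly close.** Put $\epsilon=R^{-\delta/2}$. We claim that every test form $\xi$ on $B_3$ satisfies
$$\Big|\int\langle\hat b-\hat b',\xi\rangle\Big|\le C\epsilon\|\xi\|_{C^1}.\tag{6.3}$$
Choose a Lipschitz cut-off $\eta$ which vanishes for $w\le R^{-1/2}$, equals $1$ for $w\ge2R^{-1/2}$, and satisfies $|d\eta|\le CR^{1/2}$. The support of $1-\eta$ in $B_3$ has volume $O(R^{-2})$. So $(1-\eta)\xi$ contributes $O(R^{-1})\|\xi\|_{C^0}$.

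On the support of $\eta$, the rescaled metrics are flat up to $O(\epsilon)$. With hats denoting rescaled coefficients, we have there
$$\hat a-\hat b=R^{-1}\bar\partial\hat u,\qquad\star_0^{-1}\!\star\hat a-\hat b'=R^{-1}\star_0^{-1}\bar\partial\hat u',\qquad|\hat a-\star_0^{-1}\!\star\hat a|\le C\epsilon|\hat a|.$$
The forms $\hat a$, $\hat u$ and $\hat u'$ are bounded in $L^2$ on this set. Pairing with $\eta\xi$ and integrating by parts gives $O(R^{-1/2}+\epsilon)\|\xi\|_{C^1}$. This proves (6.3).

**Step 3. The div–curl argument.** Let $k_\ell$ be a radial mollifier at scale $\ell<1/4$, and write $\hat b_\ell=k_\ell*\hat b$ and $\hat b'_\ell=k_\ell*\hat b'$. Let $\Delta$ be the Euclidean Laplacian. By Newton's theorem, the Dirac mass minus $k_\ell$ equals $\Delta\Gamma_\ell$, where $\Gamma_\ell$ is supported in $\bar B_\ell$ and $\|\nabla\Gamma_\ell\|_{L^1}\le C\ell$.

On flat space, $\Delta$ is a constant multiple of $\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$. Since $\hat b$ is closed and $\hat b'$ is coclosed, on $B_2$ we get
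$$\hat b-\hat b_\ell=\bar\partial e,\qquad\hat b'-\hat b'_\ell=\bar\partial^*e',\qquad\|e\|+\|e'\|\le C\ell.$$
Integrating by parts against $\phi\hat b'$ and $\phi\hat b_\ell$, respectively, gives
$$\int\phi\,\langle\hat b,\hat b'\rangle=\int\phi\,\langle\hat b_\ell,\hat b'_\ell\rangle+O(\ell).$$

By (6.3), $\|\hat b_\ell-\hat b'_\ell\|_{C^2(B_2)}\le C\epsilon\ell^{-2n-3}$. Choose $\ell=\epsilon^{1/(2n+4)}$, so that this is $O(\ell)$. Now $\Delta\hat b_\ell$ is a constant multiple of $\bar\partial\bar\partial^*(\hat b_\ell-\hat b'_\ell)$. Therefore
$$\int\phi\,\langle\hat b,\hat b'\rangle=\int\phi\,|\hat b_\ell|^2+O(\ell),\qquad\Delta|\hat b_\ell|^2\ge-C\ell\,|\hat b_\ell|\quad\text{on }B_2.\tag{6.4}$$

Take $\phi(x)=2^{-2n}\chi(x/2)-\chi(x)$. The Newtonian potential of $\chi$ is a constant times $\int\max(|x|,|y|)^{2-2n}\chi(y)\,dy$, and it decreases when the mass is dilated outwards. Hence $\phi=\Delta\psi$ for some $\psi\ge0$ in $C_c^\infty(B_2)$. By (6.2) and (6.4),
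$$\mu(2R)-\mu(R)=\frac1{|G|}\int\psi\,\Delta|\hat b_\ell|^2+O(\ell)\ge-C\ell.$$
This is (6.1), with $\kappa=\delta/(4n+8)$.

**Step 4. Iteration.** Now let $a$ be defined on $X(R)$, and put
$$\mu_k=\max\{\mu(2^k),\mu(2^{k+1}),\mu(2^{k+2})\}.$$
By (6.1) there is a fixed $k_0$ such that $\mu_k\le(1+C2^{-\kappa k})\mu_{k+1}$ whenever $k\ge k_0$ and $2^{k+3}\le R$. The product of these factors converges. Hence $\mu_k\le CN(R)$ whenever $k\ge k_0$ and $2^{k+2}\le R$.

This proves the theorem for $2^{k_0}\le r\le R/8$. The remaining cases follow from the trivial inequality $N(r_1)\le(r_2/r_1)^{2n}N(r_2)$ for $r_1\le r_2$. ∎

*Proof of Theorem 1.2, statements (3) and (4).* Theorem 6.1 shows that a closed and coclosed form satisfying (1.1) vanishes.

Now let $a$ be harmonic. Pair the equation with $a$ times the square of a cut-off function from (3.3). For large $R$ this gives
$$\int_{X(R/2)}\big(|\bar\partial a|^2+|\bar\partial^*a|^2\big)\le CR^{-2}\int_{X(R)}|a|^2.\tag{6.5}$$
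Suppose that $a$ satisfies (1.1). The forms $\bar\partial a$ and $\bar\partial^*a$ are harmonic too. Applying (6.5) twice shows that they satisfy (1.1), and so does $\bar\partial^*\bar\partial a=-\bar\partial\bar\partial^*a$. This last form is closed and coclosed, so it vanishes. Then $\bar\partial a$ and $\bar\partial^*a$ are closed and coclosed, so they vanish. Hence $a=0$, which proves (3).

For (4), consider the holomorphic section $B_1$ of $E$ given by the first coordinate of the universal module structure. In a $1$-chart we have $B=T+B'$, so $|B_1|\le C(1+|z|)$. The section $B_1$ is unbounded, because its eigenvalues are.

Since the connection is HYM, $\bar\partial^*\bar\partial$ is a constant multiple of $\nabla^*\nabla$ on sections of $E$. Thus $B_1$ is harmonic, and so is its adjoint $B_1^*$. The form $a=\bar\partial(B_1^*)$ is therefore closed and coclosed. By (6.5) it satisfies $\int_{X(R)}|a|^2=O(R^{2n})$. If it vanished, $B_1$ would be parallel and hence bounded. ∎

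**Remark 6.4.** Neither Proposition 4.4 nor Theorem 6.1 uses Ricci-flatness or the Kähler class. By (∗) and Lemma 3.1, every QALE Kähler metric on $X$ is uniformly equivalent to $g_\theta$. So, under (C) and (T), the bundle $\mathcal R$ carries a HYM connection satisfying statement (3) for every QALE Kähler metric, in any Kähler class.
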